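\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\tm}{\mathsf{tm}}
\newcommand{\vars}{\mathsf{vars}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\Tab}{\mathcal{T}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}\ }
\allowdisplaybreaks

\title{Rewriting the Infinite Chase in Optimal Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guarded tuple-generating dependencies (GTGDs) can be rewritten into Datalog. The
algorithms of Benedikt et al.\ do so in doubly exponential time and preserve the
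entailed facts. We determine the worst-case size of such rewritings, and we extend
the bounds to unions of conjunctive queries (UCQs) and frontier-guarded TGDs. Let
$n$ be the size of the input and $N$ the usual bound on the number of facts over
the terms of one guard. We show that a rewriting without auxiliary relations can
be computed in time $2^{O(N)}n^{O(1)}$ and may need size $2^{\Omega(N)}$. With
auxiliary relations and constants, size $O(n+N/\log N)$ suffices even in the
presence of a UCQ, and size $\Omega(N/\log N)$ may be needed. In particular,
constant-free inputs of bounded arity have rewritings of linear size. Finally, we
characterize the cost of removing the auxiliary constants. It follows that the
worst-case size of a rewriting of frontier-guarded TGDs and a UCQ is
$n^{\Theta(n)}$, whether or not new constants are allowed. All lower bounds are
unconditional.
\end{abstract}

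\section{Introduction}

A set $\Sigma$ of tuple-generating dependencies (TGDs) describes how an incomplete
database may be completed, and a query is answered by returning the tuples that
hold in all completions. The \emph{chase} builds a most general completion, but
this completion is often infinite. When the TGDs are \emph{guarded}, one can avoid
building it: $\Sigma$ can be compiled into a Datalog program, called a
\emph{rewriting}, that yields the same facts on every database~\cite{Mar12}.

Benedikt, Buron, Germano, Kappelmann, and Motik~\cite{BBGKM22} gave several
algorithms for this task. Their main bound states that a rewriting can be computed
in time
\begin{equation}\label{eq:old}
  O\bigl(b^{\,r^d (w_b+c)^{da}\cdot r^d (w_h+c)^{da}}\bigr).
\end{equation}
Here $r$ and $c$ count the relations and the constants, $a$ is the maximum arity,
$w_b$ and $w_h$ bound the number of variables in a body and in a head, and $b$ and
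$d$ are constants. Their rewritings use only the relations of $\Sigma$; we call
such rewritings \emph{strict}. This restriction has a price.

\begin{example}\label{ex:intro}
Let $t\geq 2$, and let $\Sigma$ consist of the following GTGDs, where
$1\leq i\leq t$.
\begin{align*}
  A(x) &\rightarrow \exists y~E(x,y)\wedge C_0(y) &
  E(x,y)\wedge C_{i-1}(y)\wedge B_i(x) &\rightarrow C_i(y)\\
  E(x,y)\wedge C_t(y) &\rightarrow \kw{Goal}(x) &
  E(x,y)\wedge C_{i-1}(y)\wedge B_i'(x) &\rightarrow C_i(y)
\end{align*}
Take $A(o)$ and, for each $i$, one of $B_i(o)$ and $B_i'(o)$. The only new fact
that follows is $\kw{Goal}(o)$, and it depends on all of these facts. A strict
rewriting thus needs $2^t$ rules. With auxiliary relations $D_i$, we can instead
replace the existential GTGD by the $2t+2$ rules $A(x)\rightarrow D_0(x)$,
$D_{i-1}(x)\wedge B_i(x)\rightarrow D_i(x)$,
$D_{i-1}(x)\wedge B_i'(x)\rightarrow D_i(x)$, and
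$D_t(x)\rightarrow\kw{Goal}(x)$.
\end{example}

We determine how large rewritings have to be, with and without auxiliary symbols.
Our bounds use the input size $n$ and the number $N=r(w+c)^a$, where $w\leq a$
bounds the number of variables in a body atom or a query atom. We address four
questions.

\myparagraph{What is the right exponent for strict rewritings?}
We replace \eqref{eq:old} by $2^{O(N)}n^{O(1)}$. The exponent is thus linear in
$N$ and independent of the heads. We also show that size $2^{\Omega(N)}$ can be
necessary.

\myparagraph{How much do auxiliary symbols help?}
We construct a rewriting of size $O(n+N/\log N)$, in time polynomial in that size.
It also computes the answers to an arbitrary union of conjunctive queries (UCQ).
The term $N/\log N$ is \emph{optimal up to a constant factor}. The rules of this
rewriting have many variables, and we show that this is unavoidable: with
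polynomially many variables per rule, doubly exponential size is needed whatever
auxiliary symbols are used.

\myparagraph{Can we go beyond guardedness?}
Conjunctive queries and frontier-guarded TGDs are both left for future work
in~\cite{BBGKM22}. We handle them together in size $n^{O(n)}$, which is optimal
already for GTGDs without a query.

\myparagraph{Are new constants needed?}
Small rewritings compute with constants that stand for bits. A program without
constants or inequality cannot even select two distinct values. Nevertheless, we
show that the only obstacle to removing the constants is the behavior of the TGDs
on databases with \emph{one} element. This gives rewritings of single exponential
size that are \emph{pure}, that is, free of new constants.

\myparagraph{Summary of contributions.}
Our bounds on the worst-case size of a rewriting are as follows.
\begin{center}
\begin{tabular}{ll|ll}
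\hline
Input & Rewriting & Upper bound & Lower bound\\
\hline
GTGDs & strict & $2^{O(N)}$ & $2^{\Omega(N)}$\\
GTGDs and a UCQ & arbitrary & $O(n+N/\log N)$ & $\Omega(N/\log N)$\\
Frontier-guarded TGDs and a UCQ & arbitrary or pure & $n^{O(n)}$ & $n^{\Omega(n)}$\\
\hline
\end{tabular}
\end{center}
The lower bounds hold for constant-free GTGDs without a query, and they use no
complexity-theoretic assumption. Full proofs can be found in the appendix.

\section{Related Work}\label{sec:related}

Datalog rewritings of GTGDs go back to Marnette~\cite{Mar12}. B\'ar\'any,
Benedikt, and ten Cate~\cite{BBC13} and Gottlob, Rudolph, and
\v{S}imkus~\cite{GRS14} established rewritability for conjunctive queries and
frontier-guarded TGDs. These constructions list derived rules explicitly. Their
output can be exponential for GTGDs of bounded arity, and doubly exponential in
general. From them we take the idea of naming subqueries by fresh relations.
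Section~\ref{sec:bags} uses the ``shortcut'' view of~\cite{BBGKM22} and the types
of Cal\`{\i}, Gottlob, and Kifer~\cite{CGK13}; our contribution there is only the
sharper accounting. Amarilli and Benedikt~\cite{AB26} refine the complexity of
query answering in a different direction, by restricting the non-guard atoms.

The closest work on small rewritings is by Ahmetaj, Ortiz, and
\v{S}imkus~\cite{AOS18}. They rewrite atomic queries under GTGDs into Datalog
programs whose size is polynomial when the number of variables per TGD is bounded,
and they also treat disjunction, which we do not. The idea of storing a set of
facts in a tuple of new constants, which is what saves one exponential, belongs to
this line of work~\cite{ORS10,AOS18,AOS20}. We add the optimal size, arbitrary
UCQs, frontier-guarded TGDs, and the removal of constants. For description logics,
it is argued in~\cite{AOS20} that polynomial translations need constants under
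standard complexity assumptions. Polynomial nonrecursive rewritings of conjunctive
queries are known for weaker languages~\cite{GS12}, and for GTGDs over a fixed
schema if the database may be preprocessed~\cite{GMP14}.

Kikot et al.~\cite{KKPZ12} and Bienvenu et al.~\cite{BKKPZ18} derive lower bounds
on pure rewritings for OWL~2~QL from monotone circuit lower bounds, by looking at
one-element databases. Theorem~\ref{thm:pure} provides a converse to this method
for Datalog. We also use several classical techniques: simulation of Turing
machines by Datalog~\cite{DEGV01} and by GTGDs~\cite{CGK13}, translation of
Datalog into monotone circuits~\cite{ACY95}, and diagonalization against short
descriptions~\cite{SM02}.

\section{Preliminaries}\label{sec:prelim}

We fix our notation and state the known results that we rely on. Logarithms are to
base two.

\myparagraph{TGDs and Queries.}
A \emph{fact} is an atom without variables, and an \emph{instance} is a finite set
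of facts. A \emph{TGD} is a sentence $\beta\rightarrow\exists\vec y~\eta$, where
the body $\beta$ and the head $\eta$ are nonempty conjunctions of atoms, the
variables of $\beta$ are universally quantified, and $\vec y$ lists the remaining
variables of $\eta$. We treat conjunctions as sets. The \emph{frontier} consists
of the variables common to $\beta$ and $\eta$. The TGD is \emph{guarded} if some
atom of $\beta$, called a \emph{guard}, contains all variables of $\beta$. It is
\emph{frontier-guarded} if some atom of $\beta$ contains the frontier. A
\emph{UCQ} $Q(v_1,\dots,v_f)$ is a finite disjunction of nonempty conjunctions of
atoms. Each disjunct contains the answer variables $v_1,\dots,v_f$, and its other
variables are existentially quantified. TGDs and UCQs may contain constants.

\myparagraph{The Chase.}
For a set of atoms $p$, we write $J,\Sigma\models p$ if the existential closure of
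$p$ is a first-order consequence of $J$ and $\Sigma$. A \emph{chase step} on $J$
takes a TGD $\beta\rightarrow\exists\vec y~\eta$ of $\Sigma$ and a substitution
$\sigma$ with $\sigma(\beta)\subseteq J$. It adds $\sigma'(\eta)$ to $J$, where
$\sigma'$ extends $\sigma$ by mapping $\vec y$ to distinct fresh constants, which
play the role of labeled nulls. The following properties are
standard~\cite{CGK13}.
\begin{itemize}
\item[(C1)] $J,\Sigma\models p$ holds if and only if $p$ has a match in an
instance obtained from $J$ by finitely many chase steps whose fresh constants do
not occur in $p$. Applying all possible steps fairly yields a possibly infinite
model of $J$ and $\Sigma$.
\item[(C2)] If $J,\Sigma\models p$ and $\mu$ is a map on constants that fixes
those of $\Sigma$, then $\mu(J),\Sigma\models\mu(p)$.
\end{itemize}

\myparagraph{Parameters.}
The \emph{size} $|\cdot|$ of a formula or a set of formulas is the number of
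occurrences of relations, variables, and constants in its atoms. For an input
$(\Sigma,Q)$, let $n=|\Sigma|+|Q|\geq 2$. Let $\Rs$ and $K$ be its sets of
relations and constants, and let $r=|\Rs|$ and $c=|K|$. Let $a$ be the maximum
arity, and let $w$ be the maximum number of distinct variables in a body atom of
$\Sigma$ or an atom of $Q$. We increase $a$ and $w$ to two if they are smaller.
Finally,
\[ N=r(w+c)^a. \]

\myparagraph{Rewriting.}
A \emph{Datalog program} $\Pi$ is a finite set of rules $\beta\rightarrow A$,
where $\beta$ is a possibly empty conjunction of atoms that contains all variables
of the atom $A$. There is no negation, inequality, or order. We write $\Pi(J)$ for
the closure of $J$ under $\Pi$.

The \emph{output relations} are those of $\Rs$ and a fresh $f$-ary relation
$\kw{Ans}$, and $I,\Sigma\models\kw{Ans}(\vec t)$ abbreviates
$I,\Sigma\models Q(\vec t)$. A program $\Pi$ is a \emph{rewriting} of $(\Sigma,Q)$
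if
\[ F\in\Pi(I) \quad\Longleftrightarrow\quad I,\Sigma\models F \]
for every instance $I$ over $\Rs$ and every fact $F$ with an output relation. If
$Q$ is the empty disjunction, we speak of a rewriting of $\Sigma$. A rewriting is
\emph{pure} if all its constants are in $K$. A rewriting of $\Sigma$ is
\emph{strict} if all its relations are in $\Rs$; this is the notion studied
in~\cite{BBGKM22}.

\myparagraph{Machines and Circuits.}
The class $\kw{E}$ consists of the languages decidable in deterministic time
$2^{O(m)}$ on inputs of length $m$. We use two published results.
\begin{itemize}
\item[(M1)] Every language in $\kw{E}$ is accepted by an alternating Turing
machine in space $O(m)$~\cite{CKS81}.
\item[(M2)] Some language in $\kw{E}$ restricts, on each length $m$, to a monotone
Boolean function whose monotone circuits have size
$2^{\Omega(\sqrt m/\log m)}$~\cite{CKR22}.
\end{itemize}
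The function in (M2) is the Harnik--Raz function. For prime $m$, it is an explicit
disjunction of $2^{O(\sqrt m)}$ conjunctions of variables. For other $m$, we
ignore the bits after the largest prime below $m$.

\section{Bag-Based Datalog Rewriting}\label{sec:bags}

Fix a set $\Sigma$ of GTGDs and a UCQ $Q$. In this section we reduce all reasoning
to sets of at most $N$ facts. This gives a strict rewriting directly, and it
prepares the smaller rewritings of Section~\ref{sec:algorithms}.

For a fact or an instance $J$, let $\tm(J)$ consist of $K$ and the constants of
$J$. An atom or a set of atoms is \emph{over} a set $X$ of constants if all its
constants are in $X$. A fact is \emph{narrow} if it has at most $w$ constants
outside $K$. Only narrow facts can match a body atom or a query atom.

\begin{definition}
For a narrow fact $F\in J$, let $J|F$ be the set of facts of $J$ that are over
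$\tm(F)$. Instances of this form are called \emph{bags}. An \emph{extension} of a
bag is the result of applying one chase step to it.
\end{definition}

Let $D=\{d_1,\dots,d_{w+c}\}$, where $d_1,\dots,d_w$ are fresh constants and the
others enumerate $K$. There are at most $N$ facts over $D$. Every bag can be
turned into a bag over $D$ by an \emph{isomorphism}, that is, by an injective
renaming of constants that fixes $K$.

\begin{definition}\label{def:P}
The \emph{shortcut program} $P$ is the least set of rules with the following
property. If $S$ is a bag over $D$, $S^+$ is an extension of $S$, and
$A\in P(S^+)$ is over $\tm(S)$, then $P$ contains the rule $S\rightarrow A$, in
which $d_1,\dots,d_w$ are read as variables.
\end{definition}

An extension can have many more constants than a bag. However, we never enumerate
the sets of facts over these constants: we only close the extension under guarded
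rules. This is why the heads do not affect the exponent in the following bound.

\begin{theorem}\label{thm:strict}
Program $P$ is a strict and pure rewriting of $\Sigma$. It consists of at most
$N2^N$ guarded rules, and it can be computed in time $2^{O(N)}n^{O(1)}$.
\end{theorem}

Queries can be split among bags too. A \emph{piece} is obtained from a nonempty
set of atoms of a disjunct of $Q$ by replacing some of the variables, possibly
none, by constants. Its \emph{components} are the classes of the equivalence
relation generated by sharing a variable. In particular, an atom without variables
is a component on its own.

\begin{example}
Let $\Sigma$ be as in Example~\ref{ex:intro}, let $J=\{A(o),B_1(o),R(o,o')\}$, and
consider the piece $\{E(x,y),C_1(y),R(x,z)\}$. Replacing $x$ by $o$ and $z$ by
$o'$ leaves two components. The component $\{E(o,y),C_1(y)\}$ follows from
$\Sigma$ and the bag $J|A(o)=\{A(o),B_1(o)\}$, and the component $\{R(o,o')\}$ is
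contained in $J|R(o,o')$.
\end{example}

\begin{proposition}\label{prop:local}
Let $J$ be an instance over $\Rs$ that contains every fact entailed by $\Sigma$
and one of its bags $J|F$.
\begin{enumerate}
\item Instance $J$ contains every fact entailed by $J$ and $\Sigma$.
\item For each piece $p$ with $J,\Sigma\models p$, there is a substitution $g$ of
some variables of $p$ by constants of $\tm(J)$ such that each component of $g(p)$
is entailed by $\Sigma$ and some bag $J|F$.
\end{enumerate}
Moreover, given $\Sigma$, $Q$, an instance $S$ over $D$, and a fact or piece $p$
over $D$, one can decide $S,\Sigma\models p$ in time $2^{O(N)}n^{O(n)}$.
\end{proposition}

\section{Rewriting Algorithms}\label{sec:algorithms}

Subsection~\ref{sec:compressed} presents our main construction.
Subsection~\ref{sec:fg} extends it to frontier-guarded TGDs, and
Subsection~\ref{sec:pure} removes the constants that it introduces.

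\subsection{The Compressed Rewriting}\label{sec:compressed}

Instead of listing the shortcuts, our program copies a bag into the arguments of a
single atom and computes its consequences there. The following lemma says how much
computation fits into a program of a given size. We use the numbers $0,\dots,k-1$
as constants and call them \emph{numerals}.

\begin{lemma}\label{lem:builtin}
Fix a positive integer $\gamma$ and an algorithm that, for each $k\geq2$, accepts
or rejects every sequence of $\gamma k$ numerals in time $k^{O(k)}$. Given $k$,
one can compute in time $k^{O(1)}$ a Datalog program of size $O(k)$ that derives
$B(\vec\imath\,)$ from the empty instance exactly when the algorithm accepts
$\vec\imath$.
\end{lemma}

Let $k=4n+\lceil N/\log N\rceil$, so that $k\log k=\Theta(N+n\log n)$. The input
$(\Sigma,Q)$ can be coded by $O(n)$ numerals. We give each $R\in\Rs$ a numeral
$\rho_R$, and we code the fact $R(d_{j_1},\dots,d_{j_t})$ by the tuple
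$(\rho_R,j_1,\dots,j_t,0,\dots,0)$ of length $a+1$. An instance over $D$ is a
vector of $N$ bits. We pack $\lfloor\log k\rfloor$ bits into each numeral, so this
vector takes $O(k)$ numerals, and $\vec 0$ codes the empty instance. We identify
facts and instances with their codes.

Let $v_1,\dots,v_\ell$, with $1\leq\ell\leq n$, include all variables of $Q$, and
number the atoms of $Q$ disjunct by disjunct. A vector $\vec e\in\{0,1\}^\ell$
marks the variables that are matched to constants of the database or of $K$. Let
$p(i,\vec e)$ consist of atom $i$ and all atoms of its disjunct that are connected
to it through unmarked variables. We need three relations that do not depend on
the data. Below, $S$ and $S'$ are instances over $D$, and $\alpha$ is a fact over
$D$.
\begin{itemize}
\item $\kw{Add}(S,\alpha,S')$ holds if $S'=S\cup\{\alpha\}$.
\item $\kw{Ent}(S,\alpha)$ holds if $S,\Sigma\models\alpha$.
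\item $\kw{Piece}(S,i,\vec e,\vec\jmath\,)$, for
$\vec\jmath\in\{0,\dots,w+c\}^\ell$, holds if $j_u\neq0$ for each marked variable
$v_u$ of $p(i,\vec e)$, and $S$ and $\Sigma$ entail the piece obtained from
$p(i,\vec e)$ by replacing each such $v_u$ by $d_{j_u}$.
\end{itemize}
By Proposition~\ref{prop:local}, each of them is decided in time $k^{O(k)}$ by a
fixed algorithm that also receives the code of $(\Sigma,Q)$. The algorithm rejects
malformed codes and codes that do not match $k$. Lemma~\ref{lem:builtin} thus
defines each relation by a program of size $O(k)$. In the rules below, we omit the
arguments that hold the code of $(\Sigma,Q)$ and any padding.

\begin{definition}\label{def:comp}
Program $\kw{Comp}(\Sigma,Q)$ consists of these three programs, with disjoint
auxiliary relations, and of three groups of rules. Let $\vec x=(x_1,\dots,x_w)$.
For $0\leq t\leq a$, let $\vec y=(y_1,\dots,y_t)$,
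\[
 \alpha_t=(\rho,j_1,\dots,j_t,0,\dots,0), \qquad\text{and}\qquad
 V_t=\kw{Tup}(\vec x)\wedge\textstyle\bigwedge_{u=1}^t\kw{Val}(\vec x,j_u,y_u).
\]
The first group translates between facts and codes. It contains the fact
$\kw{Dom}(0)$, the facts $\kw{Con}(j,d_j)$ and $\kw{Dom}(d_j)$ for $w<j\leq w+c$,
and the following rules for all $t$, all $t$-ary $R\in\Rs$, and all meaningful
$i$.
\begin{align}
 R(\vec y)&\rightarrow\kw{Rel}_t(\rho_R,\vec y) &
 \kw{Rel}_t(\rho_R,\vec y)&\rightarrow R(\vec y) \label{r:rel}\\
 \kw{Rel}_t(\rho,\vec y)&\rightarrow\kw{Dom}(y_i) &
 \textstyle\bigwedge_{u=1}^w\kw{Dom}(x_u)&\rightarrow\kw{Tup}(\vec x) \label{r:dom}\\
 \kw{Tup}(\vec x)&\rightarrow\kw{Val}(\vec x,i,x_i) &
 \kw{Tup}(\vec x)\wedge\kw{Con}(j,y)&\rightarrow\kw{Val}(\vec x,j,y) \label{r:val}\\
 V_t\wedge\kw{Rel}_t(\rho,\vec y)&\rightarrow\kw{Holds}(\vec x,\alpha_t) &
 V_t\wedge\kw{Holds}(\vec x,\alpha_t)&\rightarrow\kw{Rel}_t(\rho,\vec y) \label{r:holds}
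\end{align}
The second group collects bags and derives their consequences. Here $S$, $S'$, and
$\alpha$ are tuples of variables.
\begin{align}
 \kw{Tup}(\vec x)&\rightarrow\kw{Load}(\vec x,\vec 0) \label{r:empty}\\
 \kw{Load}(\vec x,S)\wedge\kw{Holds}(\vec x,\alpha)\wedge\kw{Add}(S,\alpha,S')
   &\rightarrow\kw{Load}(\vec x,S') \label{r:add}\\
 \kw{Load}(\vec x,S)\wedge\kw{Ent}(S,\alpha)&\rightarrow\kw{Holds}(\vec x,\alpha) \label{r:ent}
\end{align}
The third group evaluates $Q$. It contains facts $\kw{First}(i)$,
$\kw{Succ}(i,i')$, and $\kw{Last}(i)$ that list the atoms of each disjunct in
order, and the following rules. Tuples $\vec e$, $\vec\jmath$, and $\vec z$ have
length $\ell$, and $\vec z\triangleleft z$ stands for $(z_2,\dots,z_\ell,z)$.
\begin{align}
 \kw{Tup}(\vec x)&\rightarrow\kw{Vec}(\vec x,\vec0,\vec0) \label{r:vec0}\\
 \kw{Vec}(\vec x,\vec\jmath,\vec z)\wedge\kw{Val}(\vec x,j,z)
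   &\rightarrow\kw{Vec}(\vec x,\vec\jmath\triangleleft j,\vec z\triangleleft z)\\
 \kw{Vec}(\vec x,\vec\jmath,\vec z)\wedge\kw{Dom}(z)
   &\rightarrow\kw{Vec}(\vec x,\vec\jmath\triangleleft 0,\vec z\triangleleft z) \label{r:vec2}\\
 \kw{Load}(\vec x,S)\wedge\kw{Piece}(S,i,\vec e,\vec\jmath\,)\wedge\kw{Vec}(\vec x,\vec\jmath,\vec z)
   &\rightarrow\kw{Cov}(i,\vec e,\vec z) \label{r:cov}\\
 \kw{First}(i)\wedge\kw{Cov}(i,\vec e,\vec z)&\rightarrow\kw{Upto}(i,\vec e,\vec z) \label{r:first}\\
 \kw{Upto}(i,\vec e,\vec z)\wedge\kw{Succ}(i,i')\wedge\kw{Cov}(i',\vec e,\vec z)
   &\rightarrow\kw{Upto}(i',\vec e,\vec z)\\
 \kw{Upto}(i,1,\dots,1,e_{f+1},\dots,e_\ell,\vec z)\wedge\kw{Last}(i)
   &\rightarrow\kw{Ans}(z_1,\dots,z_f) \label{r:ans}
\end{align}
\end{definition}

\begin{theorem}\label{thm:main}
For each finite set $\Sigma$ of GTGDs and each UCQ $Q$, program
$\kw{Comp}(\Sigma,Q)$ is a rewriting of $(\Sigma,Q)$. It has size $O(n+N/\log N)$,
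and it can be computed in time polynomial in this bound.
\end{theorem}

If the arity is bounded, then $N$ is polynomial in $n$, and so is the rewriting.
If in addition the input has no constants, then $N=O(n)$ and the rewriting has
\emph{linear} size. Neither statement restricts the query or the number of
variables in a head.

The compression does not increase the complexity of query answering. Each rule has
$O(n)$ variables that can be bound to constants of the database, and its other
variables range over $O(k)$ constants of the program. The program can thus be
evaluated on $I$ in time $2^{O(N)}(|I|+n)^{O(n)}$. This gives the known optimal
bounds~\cite{CGK13}: \textsc{2ExpTime} in general, \textsc{ExpTime} for bounded
arity, and \textsc{PTime} in the size of the data.

\subsection{Handling Frontier-Guarded TGDs}\label{sec:fg}

Following~\cite{BBC13,GRS14}, we name the parts of each body by fresh relations.
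Parts are joined by plain Datalog rules on the database, and by guarded copies of
these rules in the rest of the chase.

\begin{definition}\label{def:fg}
Let $\Sigma$ be a finite set of frontier-guarded TGDs. For each nonempty subset
$p$ of a body and each $U\subseteq\vars(p)$, let $C_{p,U}$ be an atom with a fresh
relation whose arguments are the variables of $U$. Program $\Delta$ contains the
rule
\begin{equation}\label{r:join}
 C_{p,U}\wedge C_{p',U'}\rightarrow C_{p\cup p',U\cup U'}
\end{equation}
whenever $p$ and $p'$ are subsets of the same body and
$\vars(p)\cap\vars(p')\subseteq U\cap U'$. The set $\Sigma'$ contains the GTGDs
\begin{align}
 A&\rightarrow C_{\{A\},\vars(A)} && \text{for each body atom $A$,} \label{r:atom}\\
 C_{p,U}&\rightarrow C_{p,U'} && \text{for all $U'\subseteq U\subseteq\vars(p)$,} \label{r:proj}\\
 C_{\beta,\vec x}&\rightarrow\exists\vec y~\eta\wedge G_\tau(\vec x,\vec y)
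   && \text{for each $\tau=(\beta\rightarrow\exists\vec y~\eta)\in\Sigma$ with frontier $\vec x$,} \label{r:fire}
\end{align}
where each $G_\tau$ is fresh. It also contains
$G_\tau(\vec z)\wedge\theta(\beta')\rightarrow\theta(A')$ for each
$\tau\in\Sigma$, each rule $\beta'\rightarrow A'$ of $\Delta$, and each map
$\theta$ from the variables of that rule to $\vec z\cup K$. Here $\vec z$ is a
tuple of distinct variables.
\end{definition}

\begin{theorem}\label{thm:fg}
For each finite set $\Sigma$ of frontier-guarded TGDs and each UCQ $Q$, program
$\kw{Comp}(\Sigma',Q)\cup\Delta$ is a rewriting of $(\Sigma,Q)$. If $s\geq2$
bounds the arity and the size of each single TGD, then the size of this program
and the time to compute it are at most $n^{O(1)}(s+c)^{O(s)}$. In particular, both
are at most $n^{O(n)}$.
\end{theorem}

\subsection{Removing the Constants}\label{sec:pure}

The results of this subsection apply to arbitrary TGDs. Assume first that the
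input has no constants. Fix a constant $o$, and let
$I_X=\{R(o,\dots,o)\mid R\in X\}$ for $X\subseteq\Rs$. On these instances, the
arguments of a pure program carry no information.

\begin{definition}
A \emph{one-point program} for $(\Sigma,Q)$ is a Datalog program with only nullary
relations that has the following property. For each $X\subseteq\Rs$ and each
output relation $R$, it derives the nullary fact $[R]$ from $\{[R']\mid R'\in X\}$
if and only if $I_X,\Sigma\models R(o,\dots,o)$. Let $h(\Sigma,Q)$ be the least
size of such a program.
\end{definition}

A one-point program is essentially a monotone circuit that may have cycles.
Listing all valid rules shows that $h(\Sigma,Q)\leq(r+1)^22^r$.

To remove the constants from a rewriting, we would like to use two database values
as bits. The program cannot check that they differ, and if they coincide it may
derive wrong facts. We therefore use a longer tuple $\vec u$, called a \emph{key},
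that holds the intended output and one tuple from each nonempty relation. The two
bits are $(u_1,\dots,u_1)$ and $\vec u$. They coincide only if the whole key
collapses to one element, and in that case a one-point program can certify the
output. This extra test never rejects a correct output, because entailment is
preserved when a database is collapsed to one element.

\begin{theorem}\label{thm:pure}
Let $\Sigma$ be a finite set of TGDs and let $Q$ be a UCQ, both without constants.
Let $\Pi$ be a rewriting of $(\Sigma,Q)$, and let $M=n+|\Pi|$. Every pure
rewriting of $(\Sigma,Q)$ has size at least $h(\Sigma,Q)$, and some pure rewriting
has size
\[ O\bigl(n\cdot(h(\Sigma,Q)+M\log M)\bigr). \]
For inputs with constants, the upper bound holds with $(r+1)^22^r$ in place of
$h(\Sigma,Q)$.
\end{theorem}

Combining this with Theorems~\ref{thm:main} and~\ref{thm:fg} gives the following.

\begin{corollary}\label{cor:pure}
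A set of GTGDs and a UCQ have a pure rewriting of size $O(n(N+n\log n+r^22^r))$. A
set of frontier-guarded TGDs and a UCQ have a pure rewriting of size $n^{O(n)}$.
\end{corollary}

The corollary bounds only the size. Finding the one-point program can take doubly
exponential time, and no algorithm produces pure rewritings in single exponential
time. Indeed, a constant-free program can be evaluated on a one-element instance
in polynomial time. Fact entailment for constant-free GTGDs is
\textsc{2ExpTime}-hard~\cite{CGK13}, and it remains so on one-element instances,
because the head of one GTGD can create a copy of any given instance.

\section{Lower Bounds}\label{sec:lower}

All our lower bounds come from one simulation of alternating machines. To obtain
bounds that are tight up to a constant factor, we need a tape whose length is a
constant fraction of $ra^a$. We therefore cannot afford to increase the arity even
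by one.

A triple of integers $(\kappa,a,T)$ is \emph{admissible} if $\kappa\geq3$,
$T\geq2$, and either $a=2$ or $a\geq5$. Its \emph{length} is $m=T$ if $a=2$, and
$m=T(a-3)^{a-2}$ otherwise. We compare bit vectors coordinatewise.

\begin{lemma}\label{lem:sim}
From an admissible triple $(\kappa,a,T)$ of length $m$, one can compute in time
polynomial in $\kappa+m$ an instance $I_0$ and facts $F_1,\dots,F_m,G$, with at
most $a-1$ constants in total, such that the following holds for the instances
$I_x=I_0\cup\{F_j\mid x_j=1\}$ with $x\in\{0,1\}^m$.

For each $L\subseteq\{0,1\}^*$ in $\kw{E}$ there is a $\kappa$ such that, for all
admissible $(\kappa,a,T)$, some constant-free set $\Sigma$ of GTGDs has the
following properties.
\begin{enumerate}
\item It has size $O(Ta)$ and at most $13+\lceil\kappa T/\binom a2\rceil$
relations. These have arity at most $a$ and include the relations of $G$ and of
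each $I_x$.
\item $I_x,\Sigma\models G$ holds if and only if $y\in L$ for some $y\leq x$.
\item No $F_j$ is entailed by $I_0$ and $\Sigma$. If $I_x,\Sigma\not\models G$,
then each fact entailed by $I_x$ and $\Sigma$ belongs to $I_x$ or is entailed by
$I_0$ and $\Sigma$.
\end{enumerate}
\end{lemma}

We apply the lemma to a language that diagonalizes against all small Datalog
programs, to the majority language, and to the language of (M2).

\begin{theorem}\label{thm:lower}
There are constants $r_0$ and $\varepsilon>0$ such that, for all $r\geq r_0$ and
$a\geq2$, and for $N=ra^a$, each of the following claims holds for some
constant-free set of GTGDs of size $O(ra^3)$ with at most $r$ relations of arity
at most $a$.
\begin{enumerate}
\item Every rewriting has size at least $\varepsilon N/\log N$.
\item Every strict rewriting has size at least $2^{\varepsilon N}$.
\item Every rewriting $\Pi$ with at most $v$ variables per rule satisfies
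$(v+1)\log(a+|\Pi|)\geq\varepsilon\sqrt N/\log N$. Moreover, if $a=2$, then every
pure rewriting has size at least $2^{\varepsilon\sqrt N/\log N}$.
\end{enumerate}
\end{theorem}

The first two claims match Theorems~\ref{thm:main} and~\ref{thm:strict}. The last
sentence shows that the linear rewritings for bounded arity do need their
constants. In terms of the input size alone, the bounds read as follows.

\begin{theorem}\label{thm:lower-n}
For each of the following claims, there are constant-free sets of GTGDs of
arbitrarily large size $n$ that satisfy it.
\begin{enumerate}
\item Every rewriting has size $n^{\Omega(n)}$.
\item Every strict rewriting has size $2^{n^{\Omega(n)}}$.
\item Every rewriting with $2^{O(n)}$ variables per rule has size
$2^{n^{\Omega(n)}}$.
\end{enumerate}
\end{theorem}

The algorithms of~\cite{BBGKM22} produce rules with $O(n)$ variables. By the third
claim, no use of fresh relations and no redundancy elimination can remove their
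doubly exponential worst case while this remains so.

\section{Conclusion}

In terms of $N$, the worst-case size of a Datalog rewriting of GTGDs is
$2^{\Theta(N)}$ without auxiliary relations. With auxiliary symbols it is
$\Theta(N/\log N)$, up to an additive term linear in the input, and UCQs come at
no extra cost. In terms of $n$, the worst case is $n^{\Theta(n)}$ for guarded and
for frontier-guarded TGDs, even for pure rewritings. Our lower bounds use $w=a$
and $c=0$, and we do not claim tightness for every combination of the parameters.
The compressed programs have relations of large arity, so we do not propose them
as a practical replacement for the algorithms of~\cite{BBGKM22}.

We leave a gap for pure rewritings of constant-free GTGDs of bounded arity, whose
worst-case size lies between $2^{\Omega(\sqrt n/\log n)}$ and $2^{O(n)}$. By
Theorems~\ref{thm:main} and~\ref{thm:pure}, the optimal size for each such input
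is $h(\Sigma,Q)$ up to polynomials in $n$. Closing the gap is therefore a question
about the monotone complexity of functions computable in exponential time.

\appendix

\section{Proofs for Section~\ref{sec:bags}: Bag-Based Rewriting}

Call an instance $J$ \emph{closed} if $P(J)=J$. Each rule of $P$ has a guard with
at most $w$ variables, and its constants are in $K$. Hence $J$ is closed if and
only if all its bags $J|F$ are closed.

Let $J$ be closed, and consider a chase step on $J$ that maps a guard to the fact
$G$. The whole body is mapped into $S=J|G$, so the step also defines an extension
$S^+$ of $S$. Let $S'=P(S^+)$ and $J'=J\cup S'$. We say that $J'$ is obtained from
$J$ by a \emph{closed step}. Note that $\tm(S')\cap\tm(J)=\tm(S)$.

\begin{lemma}\label{lem:step}
In a closed step, every fact of $J'$ over $\tm(J)$ belongs to $J$. Moreover,
$J'|F=J|F$ for narrow $F\in J$, and $J'|F=S'|F$ for narrow $F\in S'$. In
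particular, $J'$ is closed.
\end{lemma}

\begin{proof}
Let $A\in S'$ be over $\tm(J)$, and thus over $\tm(S)$. Since $S$ is isomorphic to
a bag over $D$, Definition~\ref{def:P} ensures that $S\rightarrow A$ is a ground
instance of a rule of $P$. As $J$ is closed, we have $A\in J$. This proves the
first claim and the first equality. Next, a fact of $J$ over $\tm(S')$ is over
$\tm(S)=\tm(G)$, so it belongs to $S\subseteq S'$. This proves the second
equality. Each bag of $J'$ is thus a bag of one of the closed instances $J$ and
$S'$.
\end{proof}

Any finite chase sequence from a closed instance can be repeated with closed steps
in place of chase steps, and the result can only grow.

\subsection{Proof of Theorem~\ref{thm:strict}: The Shortcut Program}

\begin{proof}[Proof of Correctness]
By induction on the construction of $P$ and by (C1), each rule of $P$ is a
consequence of $\Sigma$. Conversely, let $I,\Sigma\models F$. By (C1), the fact
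$F$ is over $\tm(I)$, and it belongs to an instance obtained from $P(I)$ by
finitely many closed steps. By Lemma~\ref{lem:step}, none of these steps adds a
fact over $\tm(I)$. Thus $F\in P(I)$.
\end{proof}

\begin{proof}[Proof of Complexity]
There are at most $2^N$ bags over $D$, and so at most $N2^N$ rules. We compute $P$
in at most $N2^N+1$ rounds. Each round closes every extension of every bag over
$D$ under the rules found so far. A match of a guarded body is determined by the
image of its guard, so a bag has at most $nN$ extensions up to the choice of fresh
constants. An extension has at most $N+n$ facts, and each fact derived from it is
over $\tm(F)$ for one of its narrow facts $F$. Its closure therefore has at most
$(N+n)(N+1)$ facts and can be computed in time $2^{O(N)}n^{O(1)}$ by matching
guards.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}: Reduction to Bags}

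Since $P$ is sound, the assumption on $J$ implies that $J$ is closed. Claim~1 then
follows from Theorem~\ref{thm:strict}.

For the rest, we define a set $\Tab$ of pairs $(S,p)$, where $S$ is a closed bag
and $p$ is a piece over $\tm(S)$. For a closed instance $J$, we write $J\vdash p$
if there is a substitution $g$ of some variables of $p$ by constants of $\tm(J)$
such that each component $p'$ of $g(p)$ has a \emph{witness}: a narrow fact
$F\in J$ with $(J|F,p')\in\Tab$. We let $\Tab$ be the least set that contains
$(S,p)$ whenever
\begin{itemize}
\item[(T1)] $p$ consists of one fact of $S$, or
\item[(T2)] $P(S^+)\vdash p$ for some extension $S^+$ of $S$.
\end{itemize}
Distinct components share no variables, so a piece is entailed if all its
components are. By induction, $(S,p)\in\Tab$ implies $S,\Sigma\models p$, and
$J\vdash p$ implies $J,\Sigma\models p$. Claim~2 thus follows from the next lemma.

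\begin{lemma}\label{lem:pieces}
If $J$ is closed and $p$ is a piece with $J,\Sigma\models p$, then $J\vdash p$.
\end{lemma}

\begin{proof}
By (C1), the piece $p$ is over $\tm(J)$, and it has a match in an instance $J^*$
obtained from $J$ by finitely many closed steps. This match and (T1) show that
$J^*\vdash p$. It therefore suffices to prove the following for one closed step
$J'=J\cup S'$ with $S=J|G$: if $p$ is over $\tm(J)$ and $J'\vdash p$, then
$J\vdash p$.

Let $g$ show that $J'\vdash p$. Split $g$ into $g_0$, with values in $\tm(J)$, and
$g_1$, whose values are fresh constants of the step. We claim that $g_0$ shows
$J\vdash p$. Let $p_0$ be a component of $g_0(p)$. Each component of $g_1(p_0)$ is
a component of $g(p)$, and so it has a witness in $J'$. If $g_1(p_0)=p_0$ and its
witness $F$ is in $J$, then $J'|F=J|F$ and we are done.

In all other cases, each component of $g_1(p_0)$ has its witness in $S'$. This is
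clear if $g_1(p_0)=p_0$. If $g_1(p_0)\neq p_0$, then each component of $g_1(p_0)$
contains a fresh constant. Indeed, a component without one would be a subset of
$p_0$ that is untouched by $g_1$ and shares no variable with the rest of $p_0$, so
it would be all of $p_0$. The witness of the component contains this fresh
constant too, and so it lies in $S'$.

By Lemma~\ref{lem:step}, the substitution $g_1$ now shows that $S'\vdash p_0$. The
constants of $p_0$ lie in $\tm(S')\cap\tm(J)=\tm(S)$. Hence $(S,p_0)\in\Tab$ by
(T2), and $G$ is a witness for $p_0$ in $J$.
\end{proof}

\begin{proof}[Proof of Complexity]
The set $\Tab$ is invariant under isomorphisms, so it suffices to compute its
pairs over $D$. There are at most $2^N2^n(w+c+1)^n$ candidate pairs, and this
number also bounds the number of productive rounds in the fixpoint computation. An
extension has $O(n)$ constants. We can thus test (T2) by trying each extension,
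each of the $n^{O(n)}$ substitutions $g$, and each possible witness for each
component. Altogether this takes time $2^{O(N)}n^{O(n)}$. Finally, we decide
$S,\Sigma\models p$ by testing $p\in P(S)$ for a fact, and $P(S)\vdash p$ for a
piece.
\end{proof}

\section{Proofs for the Compressed Rewriting}

\subsection{Proof of Lemma~\ref{lem:builtin}: Computing in Small Programs}

Write each numeral as a \emph{field}, which consists of a separator and at least
$\log k$ binary digits. A word of $\gamma k$ fields has length at least $k\log k$,
so the words that encode accepted sequences form a language in $\kw{E}$. By (M1),
this language is accepted by a one-tape alternating machine that stays within the
first $\gamma'm$ cells on inputs of length $m$, for some integer $\gamma'$. We may
assume that each nonhalting configuration has two successors, numbered $0$ and
$1$. Let $\Gamma$ be the tape alphabet.

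Divide the tape into \emph{blocks} of
$b=\max(1,\lfloor\log_{|\Gamma|}\sqrt k\rfloor)$ cells. There are $O(\sqrt k)$
possible blocks. We use fields of exactly $\lceil(1+\lceil\log k\rceil)/b\rceil=O(1)$
blocks, so the tape has $\lambda=O(k)$ blocks. A \emph{control value} $q$ consists
of a state and a head position within a block; there are $O(\log k)$ of these. We
use blocks and control values as constants. The program contains the following
$O(k)$ facts, each of constant size.
\begin{itemize}
\item $\kw{Blk}(t)$ for each block $t$, and $\kw{Enc}(i,\vec t\,)$ for each
numeral $i$ and its field $\vec t$.
\item $\kw{Ex}(q)$, $\kw{Un}(q)$, and $\kw{Fin}(q)$ for the control values with an
existential, a universal, and an accepting state, respectively.
\item $\kw{Stay}_i(q,t,q',t')$, $\kw{Right}_i(q,t,q',t')$, or
$\kw{Left}_i(q,t,q',t')$ whenever move $i$ changes $q$ and the scanned block $t$
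to $q'$ and $t'$. The relation says whether the head stays in the block or leaves
it to the right or to the left.
\end{itemize}
We represent a configuration by its control value and its tape, rotated so that
the scanned block comes first. The rules are as follows, for $i\in\{0,1\}$.
\begin{align*}
 \kw{Fin}(q)\wedge\kw{Blk}(t_1)\wedge\dots\wedge\kw{Blk}(t_\lambda)&\rightarrow\kw{Acc}(q,\vec t\,)\\
 \kw{Stay}_i(q,t_1,q',t')\wedge\kw{Acc}(q',t',t_2,\dots,t_\lambda)&\rightarrow\kw{Acc}_i(q,\vec t\,)\\
 \kw{Right}_i(q,t_1,q',t')\wedge\kw{Acc}(q',t_2,\dots,t_\lambda,t')&\rightarrow\kw{Acc}_i(q,\vec t\,)\\
 \kw{Left}_i(q,t_1,q',t')\wedge\kw{Acc}(q',t_\lambda,t',t_2,\dots,t_{\lambda-1})&\rightarrow\kw{Acc}_i(q,\vec t\,)\\
 \kw{Ex}(q)\wedge\kw{Acc}_i(q,\vec t\,)&\rightarrow\kw{Acc}(q,\vec t\,)\\
 \kw{Un}(q)\wedge\kw{Acc}_0(q,\vec t\,)\wedge\kw{Acc}_1(q,\vec t\,)&\rightarrow\kw{Acc}(q,\vec t\,)\\
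 \textstyle\bigwedge_{u=1}^{\gamma k}\kw{Enc}(x_u,\vec s_u)\wedge
   \kw{Acc}(q_0,\vec s_1,\dots,\vec s_{\gamma k},\Box,\dots,\Box)&\rightarrow B(x_1,\dots,x_{\gamma k})
\end{align*}
Here $q_0$ is the initial control value and $\Box$ is the blank block. The first
six lines restate the inductive definition of acceptance. The rotation is harmless
because the head never leaves the tape in a run from an initial configuration.
Thus $B$ is as required. There is a constant number of rules, each of size $O(k)$,
and the program can be written down in polynomial time. \qed

\subsection{Proof of Theorem~\ref{thm:main}: Correctness and Size of $\kw{Comp}$}

\begin{proof}[Proof of Correctness]
Fix an instance $I$ over $\Rs$; it may contain constants of the program. For a
tuple $\vec x$ of $w$ constants, let $\mu_{\vec x}$ map $d_i$ to $x_i$ for
$i\leq w$ and fix $K$.

For soundness, the following properties hold by induction on derivations, where
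``entailed'' refers to $I$ and $\Sigma$.
\begin{itemize}
\item Each derived fact $R(\vec y)$ with $R\in\Rs$ is entailed. If
$\kw{Rel}_t(\rho,\vec y)$ is derived, then $\rho=\rho_R$ for a $t$-ary $R$ such
that $R(\vec y)$ is entailed.
\item If $\kw{Val}(\vec x,j,y)$ is derived, then $j\geq1$ and
$y=\mu_{\vec x}(d_j)$. If $\kw{Vec}(\vec x,\vec\jmath,\vec z)$ is derived, then
$z_u=\mu_{\vec x}(d_{j_u})$ whenever $j_u\neq0$.
\item If $\kw{Holds}(\vec x,\alpha)$ is derived, then $\alpha$ is a fact over $D$
and $\mu_{\vec x}(\alpha)$ is entailed. If $\kw{Load}(\vec x,S)$ is derived, then
all facts of $\mu_{\vec x}(S)$ are entailed.
\item If $\kw{Cov}(i,\vec e,\vec z)$ is derived, then the piece obtained from
$p(i,\vec e)$ by replacing each marked $v_u$ by $z_u$ is entailed.
\end{itemize}
The cases of rules \eqref{r:ent} and \eqref{r:cov} follow from (C2) with
$\mu=\mu_{\vec x}$, and the other cases are immediate. Rule \eqref{r:ans} fires
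only if $\kw{Cov}(i,\vec e,\vec z)$ has been derived for all atoms $i$ of one
disjunct, with the same $\vec e$ and $\vec z$ and with all answer variables
marked. The sets $p(i,\vec e)$ cover the disjunct, and distinct ones share no
unmarked variable. Hence $Q(z_1,\dots,z_f)$ is entailed.

For completeness, let $J$ be the set of derived facts with a relation in $\Rs$.
Relation $\kw{Dom}$ contains $0$ and all of $\tm(J)$. Let $F\in J$ be narrow, and
let $\vec x$ list the constants of $F$ outside $K$, padded with $0$. Renaming the
$i$-th listed constant to $d_i$ is an isomorphism $\iota$ from $J|F$ to a bag $S$
over $D$, and $\mu_{\vec x}$ inverts $\iota$. Rules \eqref{r:rel}--\eqref{r:add}
derive $\kw{Load}(\vec x,S)$. If $J|F$ and $\Sigma$ entail a fact $A$, then $A$ is
over $\tm(F)$ and $\kw{Ent}(S,\iota(A))$ holds. Rules \eqref{r:ent},
\eqref{r:holds}, and \eqref{r:rel} then derive $A$. Thus
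Proposition~\ref{prop:local} applies to $J$, and $J$ contains all facts entailed
by $I$ and $\Sigma$.

Now let $I,\Sigma\models Q(\vec t\,)$. By (C1), some disjunct $q(\vec t\,)$ is
entailed. Take the substitution $g$ from Claim~2 of Proposition~\ref{prop:local}
for this piece, and extend it by mapping the answer variables to $\vec t$. Let
$\vec e$ mark the domain of $g$. Let $z_u=g(v_u)$ for marked $v_u$, and $z_u=0$
otherwise. For each atom $i$ of $q$, the set $g(p(i,\vec e))$ is a component of
$g(q)$. It is therefore entailed by $\Sigma$ and some bag $J|F$, and so it is over
$\tm(F)$. Choose $\vec x$, $\iota$, and $S$ for $F$ as above. Define $j_u$ by
$d_{j_u}=\iota(z_u)$ for the marked variables $v_u$ of $p(i,\vec e)$, and let
$j_u=0$ otherwise. Then $\kw{Piece}(S,i,\vec e,\vec\jmath\,)$ holds, and rules
\eqref{r:vec0}--\eqref{r:vec2} derive $\kw{Vec}(\vec x,\vec\jmath,\vec z)$. Rule
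\eqref{r:cov} derives $\kw{Cov}(i,\vec e,\vec z)$. Since this holds for every atom
of $q$, rules \eqref{r:first}--\eqref{r:ans} derive $\kw{Ans}(\vec t\,)$.
\end{proof}

\begin{proof}[Proof of Complexity]
The facts of Definition~\ref{def:comp} and the rules \eqref{r:rel} have total size
$O(n)$, since each relation of $\Rs$ occurs in the input. Rules
\eqref{r:dom}--\eqref{r:holds} have total size $O(a^3)$, which is $O(N/\log N)$
because $N\geq2^a$. Rules \eqref{r:empty}--\eqref{r:ans} are ten rules of size
$O(k)$ each. The three programs from Lemma~\ref{lem:builtin} have size $O(k)$. All
parts can be produced in time polynomial in $k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:fg}: Frontier-Guarded TGDs}

\begin{proof}[Proof of Correctness]
Let $\Pi'=\kw{Comp}(\Sigma',Q)$, and let $\Rs'\supseteq\Rs$ be the set of
relations of $(\Sigma',Q)$. Fix an instance $I$ over $\Rs$. Let $J$ be the least
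instance over $\Rs'$ that contains $I$, satisfies $\Delta$, and contains all facts
over $\Rs'$ that it entails together with $\Sigma'$.

We first show that $(\Pi'\cup\Delta)(I)=\Pi'(J)$. By Theorem~\ref{thm:main}, the
$\Rs'$-facts of $\Pi'(J)$ are those of $J$. Hence $\Pi'(J)$ satisfies $\Delta$,
and so it contains the left-hand side. Conversely, the $\Rs'$-facts of the
left-hand side have the three properties that define $J$, so they include $J$. It
remains to show that $(J,\Sigma')$ and $(I,\Sigma)$ entail the same facts over
$\Rs$ and the same answers to $Q$.

Any model of $I$ and $\Sigma$ can be expanded to a model of $\Sigma'\cup\Delta$.
For this, interpret $C_{p,U}$ by $p$ with the variables outside $U$ existentially
quantified, and interpret each $G_\tau$ by the full relation. The expansion
satisfies all facts of $J$. This proves one direction.

For the other direction, let $M$ be the result of a fair chase of $J$ with
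$\Sigma'$. By (C1), it suffices to show that $M$ satisfies $\Sigma$. We build a
tree whose vertices $t$ carry sets $B_t$ of constants. The root carries $\tm(J)$.
A step with \eqref{r:fire} that adds $G_\tau(\vec b)$ creates a vertex that
carries $\vec b\cup K$. We attach it to an earlier vertex whose set contains the
constants of the fact matched by the body. All other TGDs of $\Sigma'$ are guarded
and have no existential variables. By induction, each fact of $M$ is over some
$B_t$, and the vertices that contain a given constant are connected.

Moreover, $M$ satisfies each ground instance of \eqref{r:join} that is over a
single $B_t$. At the root, this holds because the facts of $M$ over $\tm(J)$ are
those of $J$. At the other vertices, it holds by the guarded copies of $\Delta$.

Now let $\sigma$ match the body $\beta$ of some $\tau\in\Sigma$ in $M$, and let
$\vec x$ be the frontier of $\tau$. Since $\tau$ is frontier-guarded,
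$\sigma(\vec x)$ lies in some $B_{t_0}$. Make $t_0$ the root, and assign each atom
$A\in\beta$ to a vertex $t$ such that $\sigma(A)$ is over $B_t$. Let $p_t$ be the
set of atoms assigned to $t$ or to its descendants, and let
$U_t=\{v\in\vars(p_t)\mid\sigma(v)\in B_t\}$. We show that
$\sigma(C_{p_t,U_t})\in M$ for each of the finitely many $t$ with
$p_t\neq\emptyset$, proceeding from the leaves upwards.

The set $p_t$ is partitioned into \emph{parts}: the single atoms assigned to $t$,
and the nonempty sets $p_{t'}$ for the children $t'$ of $t$. For each part $p$, we
have $\sigma(C_{p,U_t\cap\vars(p)})\in M$. For a single atom, this follows from
\eqref{r:atom}. For $p=p_{t'}$, connectedness gives
$U_t\cap\vars(p)\subseteq U_{t'}$, so it follows from the induction hypothesis and
\eqref{r:proj}. Again by connectedness, a variable that occurs in two parts
belongs to $U_t$. We can therefore join the parts one at a time by instances of
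\eqref{r:join} over $B_t$, which proves the claim for $t$.

At $t_0$, the claim and \eqref{r:proj} give $\sigma(C_{\beta,\vec x})\in M$. By
\eqref{r:fire}, the head of $\tau$ is satisfied.
\end{proof}

\begin{proof}[Proof of Complexity]
There are at most $n2^{O(s)}$ relations in $\Rs'$, each of arity at most $s$.
There are at most $n2^{O(s)}$ rules of the forms \eqref{r:join}--\eqref{r:fire},
and each rule of $\Delta$ has at most $n(s+c)^s$ guarded copies. Both parameters
$n$ and $N$ of $(\Sigma',Q)$ are thus at most $n^2(s+c)^{O(s)}$, and
Theorem~\ref{thm:main} gives the bound. Finally, $c\leq n$ and we can always take
$s=n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pure}: Pure Rewritings}

\begin{proof}[Proof of the Lower Bound]
A constant-free program derives from $I_X$ only facts of the form $R(o,\dots,o)$.
Replacing each atom $R(\vec y)$ of a pure rewriting by $[R]$ therefore yields a
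one-point program that is no larger.
\end{proof}

\begin{proof}[Proof of the Upper Bound]
Assume first that $K=\emptyset$, and let $H$ be a smallest one-point program. Let
$\vec u=(u_1,\dots,u_\ell)$ be a tuple of distinct variables. It consists of an
initial segment of length $\max(a,f)$ and, for each $R\in\Rs$, a segment
$\vec u_R$ whose length is the arity of $R$. Thus $\ell\leq2n$. Put
$\mathbf 0=(u_1,\dots,u_1)$ and $\mathbf 1=\vec u$, both of length $\ell$.

Let $c_1,c_2,\dots$ be the constants of $\Pi$, and let
$\lambda=\lceil\log M\rceil$. The \emph{code} $\langle c_i\rangle$ consists of
$u_1$ followed by the $\lambda$ binary digits of $i$, written with $\mathbf 0$ and
$\mathbf 1$. The code $\langle y\rangle$ of a database value $y$ consists of $y$
followed by $\lambda$ copies of $\mathbf 0$. The new program has the following
rules. Its auxiliary relations are fresh and pairwise distinct.
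\begin{enumerate}
\item The rules $R(\vec y)\rightarrow\kw{Dom}(y_i)$ for $R\in\Rs$, and the rule
$\bigwedge_i\kw{Dom}(u_i)\rightarrow\kw{Key}(\vec u)$.
\item A copy of each rule of $H$ in which every atom has arguments $\vec u$ and
$\kw{Key}(\vec u)$ is added to the body. In addition, the rule
$\kw{Key}(\vec u)\wedge R(\vec u_R)\rightarrow[R](\vec u)$ for each $R\in\Rs$.
\item A copy of each rule of $\Pi$ with $\kw{Key}(\vec u)$ added to the body. In
this copy, each relation $R$ becomes a relation $R^*$ with additional first
arguments $\vec u$, each constant is replaced by its code, and each variable is
replaced by its own tuple of $1+\lambda\ell$ fresh variables. In addition, for
each $R\in\Rs$, the rule
\[ \kw{Key}(\vec u)\wedge R(y_1,\dots,y_t)\rightarrow
   R^*(\vec u,\langle y_1\rangle,\dots,\langle y_t\rangle). \]
\item For each output relation $R$ of arity $t$, the rule
\[ [R](\vec u)\wedge R^*(\vec u,\langle u_1\rangle,\dots,\langle u_t\rangle)
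   \rightarrow R(u_1,\dots,u_t). \]
\item A separate nullary copy of $H$, with the rule $R\rightarrow[R]$ for each
nullary $R\in\Rs$ and the rule $[R]\rightarrow R$ for each nullary output relation
$R$.
\end{enumerate}
This program has no constants, and its size is $O(n|H|+nM\log M)$.

Fix an instance $I$ over $\Rs$. Both the new program and entailment commute with
injective renamings of constants, so we may assume that $I$ contains no $c_i$. For
each key $\vec u$ of constants of $I$, the coding maps every derivation of $\Pi$
to a derivation in group~3.

For completeness, suppose that $I,\Sigma\models R(\vec t\,)$ for an output
relation $R$, and let $X$ be the set of relations that are nonempty in $I$. If $I$
has no constants, then $I=I_X$ and $R$ is nullary, so group~5 derives $R$.
Otherwise, choose a key that starts with $\vec t$ and satisfies
$R'(\vec u_{R'})\in I$ for each $R'\in X$. Mapping all constants to $o$ sends $I$
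to $I_X$, so $I_X,\Sigma\models R(o,\dots,o)$ by (C2). Hence group~2 derives
$[R](\vec u)$. Since $R(\vec t\,)\in\Pi(I)$, group~3 derives the other body atom
of the rule in group~4, and this rule derives $R(\vec t\,)$.

For soundness, let $J$ be the set of facts over $\Rs$ entailed by $I$ and
$\Sigma$. Consider a step that derives a fact with an output relation, and assume
inductively that all earlier facts over $\Rs$ are in $J$. If the step is in
group~5, it is sound by the definition of $H$. Otherwise, it uses group~4 with
some key $\vec u$, and there are two cases.
\begin{itemize}
\item The entries of $\vec u$ are not all equal. Then $\mathbf 0\neq\mathbf 1$, so
the coding is injective. Each variable of a rule of $\Pi$ occurs in its body. By
induction, every starred fact derived so far with this key is thus the code of a
fact of $\Pi(J)$. Hence $R(u_1,\dots,u_t)\in\Pi(J)$, and this fact is entailed
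because $\Pi$ is a rewriting.
\item All entries of $\vec u$ are the same constant, which we may call $o$. Let
$X$ be the set of all $R'\in\Rs$ with $R'(o,\dots,o)\in J$. Since $[R](\vec u)$
has been derived, $H$ derives $[R]$ from $\{[R']\mid R'\in X\}$. Thus
$I_X,\Sigma\models R(o,\dots,o)$, and $I_X\subseteq J$.
\end{itemize}

Finally, let $K\neq\emptyset$. We add the constants of $K$ to $\kw{Dom}$, code
them like database values, and let the $c_i$ be the remaining constants of $\Pi$.
We extend the key by $c$ positions, which the rule for $\kw{Key}$ fills with the
constants of $K$, and we drop group~5. If $K$ has one element, we take it as $o$
in the definition of a one-point program. The argument above then applies
unchanged, because the map to $o$ fixes $K$ and a key with equal entries consists
of $o$. If $K$ has two or more elements, the second case cannot occur. We then
drop group~2 and the atoms $[R](\vec u)$ in group~4.
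\end{proof}

\section{Proofs for Section~\ref{sec:lower}: Lower Bounds}

\subsection{Proof of Lemma~\ref{lem:sim}: Simulating Alternating Machines}

\myparagraph{The Machine.}
We use an alternating machine with a circular tape of exactly $m$ cells, initially
blank, whose head moves one cell to the right in every step. Each configuration
has successors $0$ and $1$. The state and the scanned symbol determine whether a
configuration is accepting, rejecting, existential, universal, or \emph{reading}.
A reading configuration with the head on cell $j$ is treated as existential,
except that its successor $1$ may be used only if $x_j=1$.

The machine starts in an existential configuration, marks the first cell, and
makes one idle round. It then makes one round of reading configurations, writing
bit $i$ when it takes successor $i$. It thus guesses some $y\leq x$. Finally, it
runs the linear-space machine for $L$ from (M1) on $y$. That machine fits into $m$
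cells if we enlarge the alphabet, and a move to the left is simulated by one round
that shifts the tape contents by one cell. Our machine depends only on $L$, and it
accepts if and only if some $y\leq x$ is in $L$.

Let $\Lambda$ be the set of cell contents, that is, of tape symbols and pairs of a
state and a tape symbol. Since the head always moves right, the content of a cell
in successor $i$ is a function $\delta_i(\lambda,\lambda')$ of the current
contents $\lambda$ of the previous cell and $\lambda'$ of the cell itself. Let
$\kappa=4|\Lambda|+1$.

\myparagraph{The Schema.}
Assume that $a\geq5$; we treat $a=2$ at the end. We use $a-2$ constants called
\emph{symbols}: the \emph{digits} $1,\dots,a-3$ and a marker $\sharp$. A cell is
addressed by a \emph{segment} $t\in\{1,\dots,T\}$ and a tuple $\vec y$ of $a-2$
digits. Cells are ordered lexicographically, and $t+1$ is taken cyclically.
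Configurations are represented by further constants, called \emph{nodes}.

We use 13 fixed relations: $\kw{All}$ of arity $a$; $\kw{Node}$ of arity $a-1$;
binary $\kw{Child}_0$, $\kw{Child}_1$, and $\kw{Next}$; and unary $\kw{Conf}$,
$\kw{Acc}$, $\kw{Acc}_0$, $\kw{Acc}_1$, $\kw{Dig}$, $\kw{Min}$, $\kw{Max}$, and
$\kw{Sharp}$. For each segment $t$, we also use $\kappa$ \emph{virtual relations}:
$\kw{In}^t$ and, for each $\lambda\in\Lambda$, the relations
$\kw{Cell}^t_\lambda$, $\kw{Carry}^t_\lambda$, $\kw{Back}^t_\lambda$, and
$\kw{Prev}^t_\lambda$. Each virtual relation $V$ is assigned its own combination
of an $a$-ary relation $R$ and a set of two positions of $R$. We write
$V(\vec y;u)$ for the $R$-atom that has $u$ at both of these positions and
$\vec y$ at the other positions. This takes $\lceil\kappa T/\binom a2\rceil$
further relations.

We make the assignment in a fixed order, segment by segment. In each segment, we
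start with $\kw{In}^t$ and the two $\kw{Cell}$ relations for the contents that
occur in the initial configuration.

\myparagraph{The Instances.}
Instance $I_0$ contains $\kw{Node}(1,\dots,a-3,\sharp,u_0)$, $\kw{Conf}(u_0)$,
$\kw{Min}(1)$, $\kw{Max}(a-3)$, and $\kw{Sharp}(\sharp)$. It contains
$\kw{Dig}(z)$ for each digit $z$, and $\kw{Next}(z,z+1)$ for consecutive digits.
It also contains $\kw{Cell}^t_\lambda(\vec y;u_0)$ whenever cell $(t,\vec y)$
initially holds $\lambda$. Let $F_j=\kw{In}^t(\vec y;u_0)$ for the $j$-th cell
$(t,\vec y)$, and let $G=\kw{Acc}(u_0)$. By our choice of order, these facts
depend only on $(\kappa,a,T)$ and can be computed in the required time.

\myparagraph{The GTGDs.}
In all rules, $i$, $t$, $\lambda$, and $\lambda'$ take all possible values. The
first rules create a binary tree of nodes and supply the guards.
\begin{align*}
 \kw{Node}(\vec s,u)&\rightarrow\exists v~\kw{Node}(\vec s,v)\wedge\kw{Conf}(v)\wedge
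    \kw{Child}_i(u,v)\wedge\kw{All}(\vec s,u,v)\\
 \kw{All}(z_1,\dots,z_a)&\rightarrow\kw{All}(z_2,z_1,z_3,\dots,z_a)\wedge
    \kw{All}(z_2,\dots,z_a,z_1)\wedge\kw{All}(z_1,z_1,z_3,\dots,z_a)\\
 \kw{Child}_i(u,v)\wedge\kw{Acc}(v)&\rightarrow\kw{Acc}_i(u)
\end{align*}
The three operations in the second rule generate all maps on $a$ positions. Thus,
for each node $u$ and each child $v$, relation $\kw{All}$ contains every $a$-tuple
formed from $u$, $v$, and the symbols.

Each of the remaining rules has at most $a$ variables. We add to its body the atom
$\kw{Conf}(u)$ and an $\kw{All}$-atom that lists all its variables, with
repetitions if needed. This makes the rule guarded, and we do not display these
two atoms. The next rules pass the content of each cell to the following cell.
Here $\vec p$ has length $a-3$.
\begin{align}
 \kw{Cell}^t_\lambda(\vec y;u)&\rightarrow\kw{Carry}^t_\lambda(\vec y;u) \label{s:1}\\
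 \kw{Carry}^t_\lambda(\vec p,z;u)\wedge\kw{Max}(z)\wedge\kw{Sharp}(z')
    &\rightarrow\kw{Carry}^t_\lambda(z',\vec p;u) \label{s:2}\\
 \kw{Carry}^t_\lambda(\vec p,z;u)\wedge\kw{Next}(z,z')
    &\rightarrow\kw{Back}^t_\lambda(\vec p,z';u) \label{s:3}\\
 \kw{Carry}^t_\lambda(\vec p,z;u)\wedge\kw{Sharp}(z)
    &\rightarrow\kw{Back}^{t+1}_\lambda(\vec p,z;u) \label{s:4}\\
 \kw{Back}^t_\lambda(z,\vec p;u)\wedge\kw{Sharp}(z)\wedge\kw{Min}(z')
    &\rightarrow\kw{Back}^t_\lambda(\vec p,z';u) \label{s:5}\\
 \kw{Back}^t_\lambda(z,\vec p;u)\wedge\kw{Dig}(z)
    &\rightarrow\kw{Prev}^t_\lambda(z,\vec p;u) \label{s:6}
\end{align}
The last rules compute the successors, copy the input, and evaluate acceptance.
\begin{align}
 \kw{Prev}^t_\lambda(\vec y;u)\wedge\kw{Cell}^t_{\lambda'}(\vec y;u)\wedge\kw{Child}_i(u,v)
    &\rightarrow\kw{Cell}^t_{\delta_i(\lambda,\lambda')}(\vec y;v) \label{s:7}\\
 \kw{In}^t(\vec y;u)\wedge\kw{Child}_i(u,v)&\rightarrow\kw{In}^t(\vec y;v) \label{s:8}\\
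 \kw{Cell}^t_\lambda(\vec y;u)\wedge\varphi&\rightarrow\kw{Acc}(u) \label{s:9}
\end{align}
Rule \eqref{s:9} is present only if $\lambda$ contains a state and is not
rejecting. If $\lambda$ is accepting, then $\varphi$ is empty. If $\lambda$ is
universal, then $\varphi$ is $\kw{Acc}_0(u)\wedge\kw{Acc}_1(u)$. If $\lambda$ is
existential, there are two rules, with $\kw{Acc}_0(u)$ and with $\kw{Acc}_1(u)$.
If $\lambda$ is reading, there are two rules, with $\kw{Acc}_0(u)$ and with
$\kw{Acc}_1(u)\wedge\kw{In}^t(\vec y;u)$. Altogether there are $O(T)$ rules of
size $O(a)$, which proves property~1.

\myparagraph{Correctness.}
Chase $I_x$ fairly, applying each TGD once to each match. The nodes form an
infinite binary tree with root $u_0$. By induction, each fact of a relation that
stores virtual relations has a node at exactly two positions and symbols at the
other positions. Because of $\kw{Conf}(u)$, a body atom $V(\vec y;u)$ therefore
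matches only facts of the virtual relation $V$.

Consider an address that consists of a prefix, a nonmaximal digit $z$, and $j$
maximal digits. Rule \eqref{s:2} removes these $j$ digits and puts $j$ markers in
front. Rule \eqref{s:3} increments $z$, and rule \eqref{s:5} removes the markers
and appends $j$ minimal digits. Only then does \eqref{s:6} apply. If all digits
are maximal, then \eqref{s:2} produces a tuple of markers, \eqref{s:4} moves to
the next segment, and \eqref{s:5} produces its first address. No other rule among
\eqref{s:2}--\eqref{s:6} applies along the way. Hence
$\kw{Prev}^t_\lambda(\vec y;u)$ is derived exactly when the cell before
$(t,\vec y)$ holds $\lambda$ at $u$.

By induction on the depth, rules \eqref{s:7} and \eqref{s:8} give each node
exactly the configuration reached along its path and a copy of $x$. The rules for
$\kw{Acc}$ and $\kw{Acc}_i$ restate the definition of acceptance, which proves
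property~2.

For property~3, note that only the facts of $\kw{In}^t$, $\kw{Acc}$, and
$\kw{Acc}_i$ depend on $x$. No $\kw{In}^t$-fact is ever derived at $u_0$.
Moreover, each of $\kw{Acc}_0(u_0)$ and $\kw{Acc}_1(u_0)$ yields $G$, because the
initial configuration is existential.

Finally, for $a=2$ there are no symbols and $\vec y$ is empty. We omit the facts
about symbols, so $u_0$ is the only constant, and we replace
\eqref{s:1}--\eqref{s:6} by
$\kw{Cell}^t_\lambda(;u)\rightarrow\kw{Prev}^{t+1}_\lambda(;u)$. The rest is
unchanged. \qed

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:lower-n}: Size of Rewritings}

We first bound the size of rewritings in terms of the length $m$. In each of the
following three lemmas, $\Sigma$ is the set that Lemma~\ref{lem:sim} provides for
the language $L$ and an arbitrary admissible triple whose first entry is the
$\kappa$ of $L$. We assume that $m$ exceeds a constant that depends only on $L$.
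Note that $a\leq m$ and $T\leq m$.

\begin{lemma}\label{lem:diag}
For some $L\in\kw{E}$, every rewriting of $\Sigma$ has size $\Omega(m/\log m)$.
\end{lemma}

\begin{proof}
We encode programs by numbering their relations, variables, and constants and
writing these numbers in a self-delimiting binary code. A word $y\in\{0,1\}^m$
belongs to $L$ if the following conditions hold.
\begin{itemize}
\item It consists of a word $z$ of length $\lfloor m/2\rfloor$, the bitwise
complement of $z$, and a final $0$ if $m$ is odd.
\item A prefix of $z$ encodes an admissible triple $(\kappa,a,T)$ of length $m$
with $\kappa\leq m$, and a Datalog program $\Pi$ with $|\Pi|\leq m/\log m$.
\item We have $G\notin\Pi(I_y)$, where $G$ and $I_y$ are those of the triple.
\end{itemize}
This definition is not circular, because the instances of Lemma~\ref{lem:sim}
depend only on the triple. Over the constants of $I_y$ and $\Pi$, the rules of
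$\Pi$ have at most
\[ |\Pi|\,(a+|\Pi|)^{|\Pi|}\leq m\,(2m)^{m/\log m}=2^{O(m)} \]
ground instances, so $L\in\kw{E}$.

Now let $\Pi$ be a rewriting of $\Sigma$ with $|\Pi|\leq\varepsilon m/\log m$. The
set $\Sigma$ has $O(m)$ relations. After renumbering the variables of $\Pi$, its
auxiliary relations, and its constants outside $I_0$, each symbol takes
$O(\log m)$ bits. If $\varepsilon$ is a small enough constant, the triple and
$\Pi$ thus fit into a word $z$ of length $\lfloor m/2\rfloor$. Let $y$ be the
corresponding word of length $m$. This word has exactly $\lfloor m/2\rfloor$ ones,
as do all words of length $m$ in $L$. Hence no word strictly below $y$ is in $L$.
Property~2 of Lemma~\ref{lem:sim} gives
\[ G\in\Pi(I_y)\iff I_y,\Sigma\models G\iff y\in L\iff G\notin\Pi(I_y), \]
which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:maj}
For some $L\in\kw{E}$, every strict rewriting of $\Sigma$ has size
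$2^{\Omega(m)}$.
\end{lemma}

\begin{proof}
Let $L$ contain the words in which at least half of the bits are ones. Let $N$ be
the parameter of $\Sigma$. Both $N$ and $a^a$ are at most $m^{O(1)}$.

Let $\Pi$ be a strict rewriting. We first reduce the number of variables in its
rules. Consider a rule $\beta\rightarrow A$ of $\Pi$, and view its variables as
fresh constants. Then $\beta$ is an instance over $\Rs$ with $A\in\Pi(\beta)$, so
$A\in P(\beta)$ by Theorem~\ref{thm:strict}. Each fact that $P$ adds to $\beta$ is
over $\tm(F)$ for a narrow $F\in\beta$, so at most $|\beta|N$ rule applications
suffice to derive $A$. Let $\Pi'\subseteq P$ consist of the rules used in this way
for all rules of $\Pi$. It is sound and it entails $\Pi$, so it is a strict
rewriting. It has at most $|\Pi|N$ rules, each with at most $a$ variables and no
constants.

Let $J_x=I_x\cup P(I_0)$, and let $x$ have exactly $\lceil m/2\rceil$ ones. Then
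$J_x,\Sigma\models G$ but $G\notin J_x$. Hence some ground instance of a rule of
$\Pi'$ has its body in $J_x$ and its head outside $J_x$. Let $x'$ record which of
the facts $F_j$ occur in this body. By property~3 of Lemma~\ref{lem:sim}, we have
$x'\leq x$, and the body is contained in $J_{x'}$. If $x'\neq x$, then
$I_{x'},\Sigma\not\models G$. By property~3, the head would then lie in
$J_{x'}\subseteq J_x$, which is impossible. Thus the ground instance determines
$x$. Each rule of $\Pi'$ has at most $a^a$ ground instances over the constants of
$I_0$, so
\[ |\Pi|\cdot N\cdot a^a\geq\binom{m}{\lceil m/2\rceil}\geq\frac{2^m}{m+1}. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:mono}
For some $L\in\kw{E}$, every rewriting $\Pi$ of $\Sigma$ with at most $v$
variables per rule satisfies $(v+1)\log(a+|\Pi|)=\Omega(\sqrt m/\log m)$. If $a=2$
and $\Pi$ is pure, then $\log|\Pi|=\Omega(\sqrt m/\log m)$.
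\end{lemma}

\begin{proof}
Let $L$ be the language of (M2). Since it is monotone on each length, we have
$G\in\Pi(I_x)$ if and only if $x\in L$. Ground $\Pi$ over the constants of $I_0$
and $\Pi$. The result has size $Z\leq(a+|\Pi|)^{v+1}$, and it reaches its fixpoint
in at most $Z$ rounds. Each round is computed by $O(Z)$ binary conjunctions and
disjunctions. We fix the facts of $I_0$ to true, use $x_j$ for $F_j$, and set all
other facts initially to false. This gives a monotone circuit of size $O(Z^2)$ for
$L$ on length $m$, so $\log Z=\Omega(\sqrt m/\log m)$ by (M2). If $a=2$ and $\Pi$
is pure, then there is only one constant, and so $Z\leq|\Pi|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider any of the three languages, with its constant $\kappa$. Let $a'=a$ if
$a\geq5$, and $a'=2$ otherwise. Let $T=\lfloor(r-13)\binom{a'}2/\kappa\rfloor$. If
$r_0$ is large enough, then $(\kappa,a',T)$ is admissible and its length $m$ is as
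large as the lemmas require. The set $\Sigma$ has at most $r$ relations and size
$O(ra^3)$. For $a\leq4$, we have $m=\Theta(r)=\Theta(ra^a)$. For $a\geq5$, we have
$m=\Theta(ra^2(a-3)^{a-2})=\Theta(ra^a)$, because $(1-3/a)^{a-2}$ is bounded away
from zero. The three claims now follow from Lemmas~\ref{lem:diag},
\ref{lem:maj}, and~\ref{lem:mono}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower-n}]
Take $T=2$ and let $a$ grow. Then $n=\Theta(a)$ and
$m=2(a-3)^{a-2}=n^{\Omega(n)}$. The first two claims follow from
Lemmas~\ref{lem:diag} and~\ref{lem:maj}. For the third, Lemma~\ref{lem:mono} with
$v=2^{O(n)}$ gives $\log(a+|\Pi|)\geq n^{\Omega(n)}/2^{O(n)}=n^{\Omega(n)}$.
\end{proof}

\end{document}
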